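\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\qp}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
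\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Fix}{Fix}

\title{Affine Kazhdan--Lusztig $R$-polynomials for Kac--Moody groups, one wall at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'ebert and Philippe defined affine Kazhdan--Lusztig $R$-polynomials for split Kac--Moody groups. They proved that $R_{\bx,\by}$, for $\bx$ spherical, counts those points of an intersection of opposite affine Schubert cells that satisfy an extra condition in the twin masure. We give a short proof of this theorem, by following a generic segment up to the first wall at which it leaves the standard apartment. The proof also shows that the extra condition always holds and that $\bx$ need not be spherical. The polynomials therefore count the whole intersection, as was conjectured.
\end{abstract}

\section{Introduction}

\subsection{The reductive setup}

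\paragraph{Opposite Schubert cells}
Let $\G$ be a split reductive group, $\bk$ a finite field and $\qp$ an indeterminate. The group $\G(\bk[\qp,\qp^{-1}])$ has two opposite Iwahori subgroups $I_0$ and $I_\infty$. The orbits of either one on the affine flag variety are indexed by the extended affine Weyl group, and the $R$-polynomials of Kazhdan and Lusztig \cite{KL} count their intersections:
\begin{equation}\label{e_intro}
|(I_0\bx I_0\cap I_\infty\by I_0)/I_0|=R_{\bx,\by}(|\bk|).
\end{equation}
Deodhar \cite{De} explained such formulas by cutting the intersection into pieces along a minimal gallery, one wall at a time.

\paragraph{Extension to Kac--Moody groups}
When $\G$ is a split Kac--Moody group, the indexing set becomes a semigroup $W^+$. It has a Bruhat order \cite{BKP,Mu18} but no reduced words, and two of its alcoves are usually separated by infinitely many walls. Muthiah \cite{Mu19} proposed to keep \eqref{e_intro} as a definition, and to compute its left side by the path methods of Gaussent and Rousseau \cite{GR}.

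\subsection{$R$-polynomials in the Kac--Moody case}

\paragraph{The theorem of H\'ebert and Philippe}
The group $\G(\bk(\qp))$ acts on a masure, whose standard apartment $\A$ contains an alcove $C_\bx$ for each $\bx\in W^+$. The two Iwahori subgroups give retractions $\rho_{C_0}$ and $\rho_{C_\infty}$ onto $\A$, and the left side of \eqref{e_intro} is the number of alcoves in $\rho_{C_0}^{-1}(C_\bx)\cap\rho_{C_\infty}^{-1}(C_\by)$. The retraction $\rho_{C_\infty}$, constructed by Bardy-Panse, H\'ebert and Rousseau \cite{BHR}, is only partially defined. Let $A_{\bx,\by}$ be the set of alcoves $C$ of this intersection such that $\rho_{C_\infty}$ is defined at every point of the segment $[0,C]$ joining $0$ to the vertex of $C$.

The main theorem of \cite[Theorem 1.2]{HP} states that, if $\bx$ is spherical (its coweight has a finite stabilizer in the Weyl group), then $A_{\bx,\by}$ is finite and its cardinality is the value at $|\bk|$ of an explicit polynomial. Formula \eqref{e_intro} is deduced there only under a conjecture of \cite[4.4.1]{BHR}. The proof retracts segments to decorated paths and counts the lifts of each path in tangent twin buildings. It also needs the finiteness of Bruhat intervals, obtained in \cite{HPq} from a study of quantum roots, after work of Welch \cite{We} in affine type ADE.

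\paragraph{Main result}
We prove the following, which contains that theorem.

\begin{Theorem}\label{t_main}
Let $\bx,\by\in W^+$. Formula \eqref{e_R} defines a polynomial $R_{\bx,\by}\in\Z[q]$ that depends only on $\bx$, $\by$ and the root datum, and that vanishes unless $\by\leq\bx$. For every finite field $\bk$:
\begin{enumerate}
\item The retraction $\rho_{C_\infty}$ is defined on $C$ and on all of $[0,C]$, for every alcove $C\in\rho_{C_0}^{-1}(C_\bx)$. Hence $A_{\bx,\by}=\rho_{C_0}^{-1}(C_\bx)\cap\rho_{C_\infty}^{-1}(C_\by)$.
\item The set $A_{\bx,\by}$ is finite and $|A_{\bx,\by}|=R_{\bx,\by}(|\bk|)$.
\end{enumerate}
\end{Theorem}

For spherical $\bx$, our polynomials and those of \cite{HP} agree at all prime powers, so they are equal. We do not revisit the lifts of an individual decorated path or the values on covers, which are also computed in \cite{HP}.

\paragraph{Method}
We move the ends of the segment from $C_0$ to $C_\bx$ infinitesimally, so that it never meets two walls at once. A translate of this segment by the Iwahori subgroup either stays in $\A$, or leaves $\A$ through a first wall. In the second case one of $|\bk|-1$ root elements of $I_\infty$ brings it back into $\A$ past that wall, possibly with a fold. We then repeat. A valuation estimate in a lowest weight module shows that the process stops.

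From the theory of masures we need only the shape of the intersection of two apartments and the structure of the fixator of a point. We use no result of \cite{HP} or \cite{HPq}, and none of the path counts of \cite{Mu19,BHR}.

\paragraph{Related work}
Several ingredients are borrowed. The recursion is Deodhar's, with the $\mathrm{SL}_2$ folding identity used as in \cite{PRS}. Ordering walls along a generic line, and summing over increasing chains, follows Dyer's formula for Coxeter groups \cite{Dy}. Infinite orders of this kind appear for Kac--Moody root systems in \cite{LP}. Folded paths in masures come from \cite{GR,Mu19}. The invariant of Lemma~\ref{l_step} is in the spirit of the lexicographic length of \cite{Mu18}. Norms on integrable modules are a standard tool for $p$-adic loop groups \cite{Ga,BGKP}. As reported in \cite{HP,BHR}, Patnaik \cite{Pa} has obtained a Birkhoff decomposition and a finiteness theorem for a completed group of affine type; we have not compared his method with ours.

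\paragraph{Organization of the paper}
Section~\ref{s_apartment} bounds chains in the Bruhat order. Section~\ref{s_segments} defines the folded segments that index the count. Section~\ref{s_masure} lifts them to the masure and proves Theorem~\ref{t_main}.

\section{The standard apartment and the affine Bruhat order}\label{s_apartment}

\subsection{Definitions and notations}

\paragraph{Root datum}
Fix a Kac--Moody root datum with dual lattices $X$ and $Y$, simple roots $\alpha_i\in X$ and simple coroots $\alpha_i^\vee\in Y$. As in \cite{HP}, both families are finite and linearly independent; we take them non-empty. Write $\Phi=\Phi_+\sqcup\Phi_-$ for the real roots, $W^v$ for the Weyl group, $\ell$ for its length function, and $Q^\vee_+=\sum_i\N\alpha_i^\vee$. Fix $\Lambda\in X$ with $\Lambda(\alpha_i^\vee)>0$ for all $i$. It will serve as a height function.

Let $\A=Y\otimes\R$ and $C^v_f=\{p\in\A\mid\alpha_i(p)>0\text{ for all }i\}$. The \textbf{vectorial chambers} are the cones $\pm wC^v_f$, for $w\in W^v$. The Tits cone $\sT=W^v\overline{C^v_f}$ is the convex cone of vectors on which only finitely many positive roots are negative. Each $\nu\in Y^+=Y\cap\sT$ has a dominant conjugate $\nu^{++}$, and $W^v\nu\subset\nu^{++}-Q^\vee_+$.

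\paragraph{Walls and alcoves}
The group $W=Y\rtimes W^v$ acts faithfully on $\A$ by $\qp^\nu w\cdot p=w(p)-\nu$, and $W^+=Y^+\rtimes W^v$. We call $\nu$ the coweight of $\qp^\nu w$. An \textbf{affine root} is a function $a=\beta+n$ on $\A$, with $\beta\in\Phi$ and $n\in\Z$. It defines a wall $M_a=\{a=0\}$, a half-apartment $D_a=\{a\geq0\}$ and a reflection $s_a=\qp^{n\beta^\vee}s_\beta$. A \textbf{polyhedron} will mean a finite intersection of half-apartments with non-empty interior.

The alcove $C_0$ is the germ of $\overline{C^v_f}$ at $0$, and $C_\bz=\bz C_0$. An affine root $\beta+n$ is \textbf{positive} if it is positive on $C_0$, that is, if $n>0$, or $n=0$ and $\beta\in\Phi_+$. Otherwise it is \textbf{negative}.

\paragraph{Bruhat order}
A \textbf{step} goes from $\bz\in W^+$ to $s_a\bz$, where $a$ is a positive affine root that is negative on $C_\bz$. A \textbf{chain} is a sequence of consecutive steps. By definition, $\by\leq\bx$ if there is a chain from $\bx$ to $\by$.

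\subsection{Finiteness of chains}

For $\bz=\qp^\nu w\in W^+$ set
\[
\Theta(\bz)=\bigl(\Lambda(\nu^{++}),\ -\Lambda(w^{-1}\nu),\ \Lambda(\nu),\ \ell(w)\bigr)\in\Z^4 .
\]

\begin{Lemma}\label{l_step}
Consider a step from $\bz=\qp^\nu w$ to $\bz'=s_{\beta+n}\bz=\qp^{\nu'}w'$. Then $\nu'$ lies on the segment $[s_\beta\nu,\nu]$, so $\bz'\in W^+$, and $\nu'^{++}\in\nu^{++}-Q^\vee_+$. The step is of one of four types:
\[
(1)\ 0<n<\beta(\nu),\qquad (2)\ 0<n=\beta(\nu),\qquad (3)\ 0=n<\beta(\nu),\qquad (4)\ 0=n=\beta(\nu).
\]
A step of type $(i)$ preserves the first $i-1$ entries of $\Theta$ and strictly decreases the $i$-th.
\end{Lemma}

\begin{proof}
The sign conditions on $\beta+n$ give $0\leq n\leq\beta(\nu)$, with $\beta\in\Phi_+$ if $n=0$, and $w^{-1}\beta\in\Phi_-$ if $n=\beta(\nu)$. We have
\[
\nu'=s_\beta\nu+n\beta^\vee\in[s_\beta\nu,\nu],\qquad w'=s_\beta w,\qquad w'^{-1}\nu'=w^{-1}\nu-n\,w^{-1}\beta^\vee .
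\]
In type (1), $\nu'^{++}$ is interior to a segment joining two distinct points of $W^v\nu$. As it lies in $\nu^{++}+\sum_i\Z\alpha_i^\vee$, it lies in $\nu^{++}-(Q^\vee_+\setminus\{0\})$. In the other types $\nu'^{++}=\nu^{++}$. In type (2) the formulas give $\Lambda(w'^{-1}\nu')>\Lambda(w^{-1}\nu)$. In type (3) they give $w'^{-1}\nu'=w^{-1}\nu$ and $\Lambda(\nu')<\Lambda(\nu)$. In type (4), $\nu'=\nu$, $w'^{-1}\nu'=w^{-1}\nu$ and $\ell(s_\beta w)<\ell(w)$.
\end{proof}

The second entry of $\Theta$ is at least the negative of the first, and the fourth is non-negative. Hence:
\begin{equation}\label{e_bounded}
\begin{minipage}{0.85\textwidth}
A chain along which $\Lambda(\nu^{++})$ is bounded below has finitely many steps of types (1) and (2). If $\Lambda(\nu)$ is also bounded below, the chain is finite.
\end{minipage}
\end{equation}

\begin{Proposition}\label{p_chains}
For $\bx,\by\in W^+$, there are finitely many chains from $\bx$ to $\by$.
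\end{Proposition}

\begin{proof}
Let $\lambda$ and $\mu$ be the coweights of $\bx$ and $\by$. The $W^v$-orbit of every coweight in such a chain lies in $\lambda^{++}-Q^\vee_+$. For each $c$, this set has finitely many elements with $\Lambda\geq c$.

Read the chain backwards from $\mu$. Across steps of types (2)--(4), $\Lambda(\nu)$ does not decrease, so a run of such steps ending at a given coweight stays in a finite set of coweights. Now take a step of type (1) from $\nu$ to a given $\nu'$. One of the two ends of $[s_\beta\nu,\nu]$ has $\Lambda\geq\Lambda(\nu')$, so it lies in a finite set. Its difference with $\nu'$ is a non-zero multiple of $\beta^\vee$, which determines $s_\beta$. So there are finitely many possibilities for $\nu$. A chain has at most $\Lambda(\lambda^{++})-\Lambda(\mu^{++})$ steps of type (1). Therefore all chains from $\bx$ to $\by$ have their coweights in one finite set $\Sigma$.

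From a given $\qp^\nu w$, only finitely many steps lead to a coweight $\nu'\in\Sigma$. Indeed, if $\nu'\neq\nu$, then $\nu'$ determines $\pm\beta$, and then $n$. If $\nu'=\nu$, then $n=\beta(\nu)$, and either $\beta\in\Phi_+\cap w\Phi_-$, or $\beta\in\Phi_-$ and $\beta(\nu)>0$. Both sets of roots are finite. By \eqref{e_bounded}, no infinite chain has all its coweights in $\Sigma$. K\"onig's lemma concludes the proof.
\end{proof}

\section{Folded generic segments}\label{s_segments}

From now on we fix $\bx=\qp^\lambda w_\bx\in W^+$.

\subsection{A generic segment}

Order the field $\F=\R(\eps)$ by the sign at small $\eps>0$, and set $\A_\F=Y\otimes\F$. A polyhedron \textbf{contains} $p\in\A_\F$ if its defining inequalities hold at $p$. This means that it contains $p(\eps)$ for all small real $\eps>0$. Let $\sT_\F$ be the set of vectors of $\A_\F$ on which only finitely many positive roots are negative. It is a $W^v$-stable convex cone. As over $\R$, induction on the number of these roots shows that each element of $\sT_\F$ lies in a closed vectorial chamber.

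Choose $\xi,\xi'\in C^v_f$ with $\xi-w_\bx\xi'\in C^v_f$, and such that
\begin{equation}\label{e_generic}
\alpha(\xi)\,\beta(w_\bx\xi')\neq\beta(\xi)\,\alpha(w_\bx\xi')\qquad\text{for all }\alpha,\beta\in\Phi\text{ with }\alpha\neq\pm\beta .
\end{equation}
This is possible because \eqref{e_generic} removes countably many hypersurfaces from a non-empty open set. Put
\[
S=\eps\xi,\qquad E_\bz=\bz\cdot(\eps\xi')\quad(\bz\in W^+),\qquad L_0=[S,E_\bx]\subset\A_\F .
\]
The points $S$ and $E_\bz$ lie on no wall. An affine root has the same sign at $S$ as on $C_0$, and the same sign at $E_\bz$ as on $C_\bz$. Moreover $S-E_\bx=\lambda+\eps(\xi-w_\bx\xi')\in\sT_\F$.

\emph{No point of $L_0$ lies on two walls.} Distinct parallel walls are disjoint. If two non-parallel walls $M_a$ and $M_b$ met on $L_0$, then $a(S)b(E_\bx)-b(S)a(E_\bx)$ would vanish, whereas its coefficient of $\eps^2$ is non-zero by \eqref{e_generic}.

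\subsection{Itineraries and their relation with the Bruhat order}

\begin{Definition}
A \textbf{leg} is an oriented segment $L=[p,E_\bz]$, with $\bz\in W^+$ and $p\neq E_\bz$, that is a $W$-translate of a terminal part of $L_0$ and satisfies $S-p\in\sT_\F$.

An affine root $a$ is \textbf{crossed} by $L$ if $a(p)>0>a(E_\bz)$. We then write $p_a$ for the point of $L$ on $M_a$, and set
\[
L|_a=[p_a,E_\bz],\qquad
L^a=\begin{cases}L|_a&\text{if $a$ is negative},\\ s_a(L|_a)=[p_a,E_{s_a\bz}]&\text{if $a$ is positive}.\end{cases}
\]
\end{Definition}

For any leg, $p-E_\bz\in\sT_\F$, and no point of $L$ lies on two walls. Since $S-p_a=(S-p)+(p-p_a)\in\sT_\F$, both $L|_a$ and $L^a$ are again legs. If $a$ is positive, then $\bz\to s_a\bz$ is a step.

\begin{Definition}
An \textbf{itinerary} is a sequence $(a_1,\dots,a_m)$ of affine roots, with $m\geq0$, such that each $a_j$ is crossed by $L_{j-1}$, where $L_j=(L_{j-1})^{a_j}$. We write $E_{\bz_j}$ for the endpoint of $L_j$, and say that the itinerary \textbf{ends} at $\bz_m$.
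\end{Definition}

\begin{Lemma}\label{l_negative}
A leg crosses finitely many negative affine roots.
\end{Lemma}

\begin{proof}
If $[p,E_\bz]$ crosses a negative root $\beta+n$, then $\beta(S-p)<0$ and $\beta(p-E_\bz)>0$. Both vectors lie in $\sT_\F$. So the first inequality leaves finitely many $\beta\in\Phi_+$, and the second leaves finitely many $\beta\in\Phi_-$. For each $\beta$ there are finitely many $n$, because $p$ and $E_\bz$ stay bounded as $\eps\to0$.
\end{proof}

\begin{Corollary}\label{c_finite}
Finitely many itineraries end at a given $\by\in W^+$, and none does unless $\by\leq\bx$.
\end{Corollary}

\begin{proof}
The positive entries of such an itinerary form a chain from $\bx$ to $\by$. This chain determines them, and it determines the legs that they produce. Each run of negative entries is a subset of the negative roots crossed by one of these legs, listed in the order of crossing. Apply Proposition~\ref{p_chains} and Lemma~\ref{l_negative}.
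\end{proof}

\section{Lifts in the masure and application to $R$-polynomials}\label{s_masure}

\subsection{Kac--Moody groups and masures}

\paragraph{The group}
Let $\cK=\bk(\qp)$, with its $\qp$-adic valuation $\omega$. Let $G=\G(\cK)$ be the Kac--Moody group of Tits \cite{Ti}, with torus $T$, torus normalizer $N$ and root subgroups $x_\beta(\cK)$. For a vectorial chamber $C^v$, let $U(C^v)$ be generated by the $x_\beta(\cK)$ with $\beta$ positive on $C^v$, and let $U^\pm=U(\pm C^v_f)$. For an affine root $a=\beta+n$, put $U_a=x_\beta(\bk\qp^n)$ and $U_a^*=U_a\setminus\{1\}$. We use the following standard facts (see \cite{Ti}, \cite[Chapters 7--8]{Ma}, \cite{Ro}).
\begin{enumerate}
\item[(G1)] The product map $U^+\times U^-\times T\to G$ is injective. For each $i$, we have $U^+=x_{\alpha_i}(\cK)\cdot(U^+\cap U(s_{\alpha_i}C^v_f))$.
\item[(G2)] By a computation in $\mathrm{SL}_2$, each $u\in U_a^*$ can be written $u=u'\dot s\,u''$, where $u',u''\in U^*_{-a}$ and $\dot s\in N$ lifts $s_a$. The map $u\mapsto u'$ is a bijection from $U_a^*$ to $U_{-a}^*$.
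\item[(G3)] The integrable module of lowest weight $-\Lambda$ has an integral form $V=\bigoplus_\eta V_{-\eta}$, which is a free $\Z$-module with lowest weight vector $e$. The indices $\eta$ form a $W^v$-stable subset of $\Lambda-\sum_i\N\alpha_i$. The group $G$ acts on $V\otimes\cK$. The torus acts through the weights, and $x_\beta(c)$ acts by the locally finite sum $1+\sum_{j\geq1}c^je_\beta^{(j)}$, where $e_\beta^{(j)}\in\mathrm{End}_\Z(V)$ adds $j\beta$ to weights.
\end{enumerate}

\paragraph{The masure}
The masure of $(G,\omega)$ is a $G$-set containing $\A$, constructed in \cite{GR,Ro}; see \cite{H26} for a complete account. For $g\in G$, let $\Fix(g)$ be the set of points of $\A$ fixed by $g$.
\begin{enumerate}
\item[(M1)] The stabilizer of $\A$ is $N$. It acts through the surjection $N\to W$, whose kernel lies in $T$. An element $t\in T$ acts by a translation, with $\chi(t\cdot0)=-\omega(\chi(t))$ for $\chi\in X$. For $c\neq0$, we have $\Fix(x_\beta(c))=D_{\beta+\omega(c)}$.
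\item[(M2)] For $g\in G$, the set $\A\cap g\A$ is a finite intersection of half-apartments, and some $h\in G$ fixes it and satisfies $hg\A=\A$ \cite[Corollary 3.7]{H22}.
\item[(M3)] The fixator $G_r$ of a point $r\in\A$ equals $(G_r\cap U^\pm)(G_r\cap U^\mp)(G_r\cap N)$, for both choices of sign \cite[\S4]{Ro}.
\end{enumerate}

\paragraph{Iwahori subgroups and retractions}
Let $I$ be the fixator of $C_0$ in $G$, so that $\rho_{C_0}^{-1}(C_\bx)=IC_\bx$. If $g\in I$ and $C=gC_\bx$, then $[0,C]=g[0,-\lambda]$. Let $G_{twin}$ be the subgroup generated by the $U_a$ and the $\bk[\qp,\qp^{-1}]$-points of the torus, and let $I_0=I\cap G_{twin}$. The group $I_\infty$ is the fixator in $G_{twin}$ of the opposite alcove $C_\infty$, which lies in the masure of the valuation at infinity. We need only two properties, both part of the construction of $\rho_{C_\infty}$ in \cite[\S4]{BHR}.
\begin{enumerate}
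\item[(M4)] The group $I_\infty$ contains $U_a$ for every negative $a$. For $\gamma\in I_\infty$ and $p\in\A$, the retraction $\rho_{C_\infty}$ is defined at $\gamma p$, with value $p$.
\end{enumerate}

The next lemma is a form of the ``good fixator'' property of \cite{GR}.

\begin{Lemma}\label{l_factor}
Suppose that $g\in G$ fixes a non-empty open subset of $\A$, and let $\Omega=\Fix(g)$.
\begin{enumerate}
\item The set $\Omega$ equals $\A\cap g^{-1}\A$ and is a polyhedron.
\item For each vectorial chamber $C^v$, there is a unique factorization $g=g^+g^-t$ with $g^\pm\in U(\pm C^v)$ and $t\in T$. The factor $g^\pm$ fixes $\Omega\pm\overline{C^v}$, and $t$ fixes $\A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $h$ as in (M2). Then $hg$ acts affinely on $\A$ and fixes an open set, so it fixes $\A$. If $p$ and $gp$ both lie in $\A$, then $gp=hgp=p$. With (M2), this proves 1.

Since $W$ is countable, the points $r\in\Omega$ with trivial stabilizer in $W$ are dense in $\Omega$. For such an $r$, a conjugate of (M3) gives a factorization in which $g^\pm$ fix $r$ and $t$ fixes $\A$. By (G1) the factorization is unique, so it does not depend on $r$. The element $g^\pm$ is a finite product of root elements, so it fixes a translate of $\pm C^v$. By 1, $\Fix(g^\pm)$ is closed and convex. It contains this translate and a dense subset of $\Omega$, hence it contains $\Omega\pm\overline{C^v}$.
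\end{proof}

\subsection{The first exit from the standard apartment}

Let $L=[p,E_\bz]$ be a leg. Let $G_L$ be the set of elements of $G$ that fix a polyhedron containing $[p,p']$, for some $p'\in L\setminus\{p\}$. Since no wall contains $L$, the intersection of two such polyhedra has non-empty interior, so $G_L$ is a group. Set
\[
\cX(L)=G_L\cdot C_\bz .
\]
We have $G_{L_0}=I$, so $\cX(L_0)=\rho_{C_0}^{-1}(C_\bx)$.

\begin{Lemma}\label{l_normalize}
Let $C^v$ be a vectorial chamber whose closure contains $p-E_\bz$. Every alcove of $\cX(L)$ can be written $hC_\bz$, where $h\in U(C^v)\cap G_L$ and $\Fix(h)$ contains the half-line $p+\F_{\geq0}(p-E_\bz)$.
\end{Lemma}

\begin{proof}
Factor $g\in G_L$ as in Lemma~\ref{l_factor}. The polyhedron $\Fix(g^-t)$ contains $E_\bz$, hence $C_\bz$. So $gC_\bz=g^+C_\bz$, and we take $h=g^+$.
\end{proof}

For an affine root $a$, let $\Gamma_a=U_a^*$ if $a$ is negative, and $\Gamma_a=U^*_{-a}$ if $a$ is positive. In both cases $\Gamma_a\subset I_\infty$ and $|\Gamma_a|=|\bk|-1$.

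\begin{Proposition}\label{p_exit}
For every leg $L=[p,E_\bz]$,
\begin{equation}\label{e_exit}
\cX(L)=\{C_\bz\}\ \sqcup\bigsqcup_{a\text{ crossed by }L}\ \bigsqcup_{u\in\Gamma_a}u\,\cX(L^a).
\end{equation}
Moreover, suppose that $g\in G_L$ does not fix $C_\bz$. Then $\Fix(g)\cap L=[p,p_a]$ for a root $a$ crossed by $L$, and $g=ug'\sigma$, where $u\in\Gamma_a$, $g'\in G_{L^a}$, and $\sigma\in N$ maps $L|_a$ onto $L^a$.
\end{Proposition}

\begin{proof}
\emph{Step 1: passing the first wall.}
Suppose that $g\in G_L$ does not fix $C_\bz$, and let $\Omega=\Fix(g)$. Of the finitely many roots defining $\Omega$ that are negative at $E_\bz$, let $a=\beta+n$ be the first to vanish along $L$. Then $a$ is crossed by $L$, $\Omega\subset D_a$, and $\Omega\cap L=[p,p_a]$. We claim that $g\in U_a^*\,G_{L|_a}$. We use the following observation.
\begin{quote}
$(*)$ If $h\in G$ fixes $\Omega$ and a point of $\A$ outside $D_a$, then $h\in G_{L|_a}$.
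\end{quote}
Indeed, the roots defining $\Fix(h)$ are non-negative at $p_a$. None of them is $a$, and none is $-a$ because $a(p)>0$. As $M_a$ is the only wall through $p_a$, they are all positive at $p_a$.

Write $\beta=v\alpha_i$ with $v\in W^v$, and factor $g=g^+g^-t$ with respect to $C^v=vC^v_f$. By (G1), $g^+=x_\beta(c)h$ with $c\in\cK$ and $h\in U(s_\beta C^v)$. This is the factorization of $g^+$ with respect to $-s_\beta C^v$. By Lemma~\ref{l_factor}, the elements $x_\beta(c)$, $h$ and $g^-t$ fix $\Omega$, $\Omega+s_\beta C^v$ and $\Omega-C^v$ respectively, and all three fix $\Omega$. Since $\beta$ is negative on $s_\beta C^v$ and on $-C^v$, observation $(*)$ applies to $h$ and to $g^-t$.

As $\Fix(x_\beta(c))$ contains $p_a$, we have $\omega(c)\geq n$. Write $c=c_0\qp^n+c_1$, with $c_0\in\bk$ and $\omega(c_1)>n$. Then $x_\beta(c_1)$ fixes $D_{a+1}$, so $(*)$ applies to it too. Hence $g\in x_\beta(c_0\qp^n)\,G_{L|_a}$. Finally $c_0\neq0$, because $g\notin G_{L|_a}$. This proves the claim.

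\emph{Step 2: a partition.} We show that
\begin{equation}\label{e_partition}
\cX(L)=\{C_\bz\}\ \sqcup\bigsqcup_{a\text{ crossed by }L}\ \bigsqcup_{u\in U_a^*}u\,\cX(L|_a).
\end{equation}
Step 1 gives the inclusion of the left side in the right side. Conversely, take $a$ and $u$ as on the right, and $C\in u\,\cX(L|_a)$. By Lemma~\ref{l_normalize} for $L|_a$, we can write $C=gC_\bz$, where $g=uh$ and $\Fix(h)$ contains $[p,p']$ for some $p'\in L$ beyond $p_a$. Since $\Fix(u)=D_a$, we get $g\in G_L$ and $\Fix(g)\cap L=[p,p_a]$. In particular $C\in\cX(L)$.

If also $C=\tilde gC_\bz$ with $\tilde g\in G_L$, then $g^{-1}\tilde g$ fixes $C_\bz$ by Lemma~\ref{l_factor}. By convexity, it fixes a polyhedron containing all of $L$. So $C$ determines $\Fix(g)\cap L$. This shows that $C\neq C_\bz$ and that $C$ determines $a$. It also determines the coset $gG_{L|_a}=uG_{L|_a}$, and hence $u$, because $U_a\cap G_{L|_a}=\{1\}$. So the union is disjoint.

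\emph{Step 3: folding.}
If $a$ is negative, then $U_a^*=\Gamma_a$ and $L|_a=L^a$, and we take $\sigma=1$. If $a$ is positive, write $u\in U_a^*$ as $u'\dot s\,u''$ by (G2). The element $u''$ fixes $D_{-a}$, which contains $L|_a$. Therefore
\[
uG_{L|_a}=u'\dot s\,G_{L|_a}=u'G_{L^a}\,\dot s,\qquad\text{and so}\qquad u\,\cX(L|_a)=u'\cX(L^a).
\]
As $u\mapsto u'$ is a bijection from $U_a^*$ to $\Gamma_a$, formula \eqref{e_partition} becomes \eqref{e_exit}. The last assertion follows from Step 1, with $\sigma=\dot s$.
\end{proof}

\subsection{A height inequality}

For $f\in V\otimes\cK$, let $\omega(f)$ be the least valuation of its coordinates in a basis of $V$. For an alcove $C$ with vertex $g\cdot0$, where $g\in G$, set
\[
b(C)=\omega(g^{-1}e)\in\Z .
\]

We check that this does not depend on $g$. Let $H$ be the subgroup generated by the $x_{\pm\alpha_i}(c)$ with $\omega(c)\geq0$. It fixes $0$ and preserves $\omega$ on $V\otimes\cK$. By the Iwasawa decomposition of $\mathrm{SL}_2(\cK)$, each minimal parabolic subgroup $P_i\supset U^-T$ is contained in $U^-TH$. So $U^-TH=P_iH$ is stable under left multiplication by every $P_i$, and therefore equals $G$. If $g=uth$ accordingly, then $\omega(g^{-1}e)=\omega(t^{-1}e)=-\Lambda(t\cdot0)$. By Lemma~\ref{l_factor}, $t\cdot0$ is the only point of $\A$ in the $U^-$-orbit of $g\cdot0$. So $b(C)$ is well defined.

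\begin{Lemma}\label{l_height}
Let $L$ be a leg ending at $E_\bz$, with $\bz=\qp^\nu w$, and let $C\in\cX(L)$. Let $\gamma$ be a product of elements of groups $U_a$ with $a$ negative. Then $b(\gamma C)\leq\Lambda(\nu^{++})$. If moreover $\gamma\in U^-$, then $b(\gamma C)\leq\Lambda(\nu)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l_normalize}, $C=hC_\bz$ with $h$ in some $U(C^v)$. So $b(\gamma C)=\omega(\qp^{-\nu}h^{-1}f)$, where $f=\gamma^{-1}e$. By (G3), $f\in V\otimes\bk[\qp^{-1}]$. Among the weights occurring in $f$, choose one, $-\eta$, whose value at a fixed vector of $C^v$ is least. Then $h^{-1}f$ and $f$ have the same component of weight $-\eta$. This component is non-zero and its coordinates lie in $\bk[\qp^{-1}]$, so its valuation is at most $0$. The element $\qp^{-\nu}$ multiplies it by $\qp^{\eta(\nu)}$. Hence $b(\gamma C)\leq\eta(\nu)$.

The indices $\eta$ form a $W^v$-stable subset of $\Lambda-\sum_i\N\alpha_i$, so $\eta(\nu)\leq\Lambda(\nu^{++})$. If $\gamma\in U^-$, then $f=e$ and $\eta=\Lambda$.
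\end{proof}

\subsection{Parametrization of the Schubert cell}

\begin{Theorem}\label{t_param}
Every alcove $C\in IC_\bx$ can be written in exactly one way as
\[
C=u_1\cdots u_m\,C_{\bz_m},
\]
where $(a_1,\dots,a_m)$ is an itinerary ending at $\bz_m$ and $u_j\in\Gamma_{a_j}$. Every such expression gives an alcove of $IC_\bx$. The segment $[0,C]$ is contained in $\bigcup_{j=0}^m u_1\cdots u_j\A$.
\end{Theorem}

\begin{proof}
By \eqref{e_exit} and induction on $m$, these expressions give pairwise distinct alcoves of $\cX(L_0)=IC_\bx$.

Now let $C=gC_\bx$ with $g\in I$, and put $g_0=g$. Applying Proposition~\ref{p_exit} repeatedly gives roots $a_j$, elements $u_j\in\Gamma_{a_j}$, and factorizations
\[
g=u_1\cdots u_j\,g_j\,\sigma_j ,
\]
where $g_j\in G_{L_j}$, and $\sigma_j\in N$ maps a terminal part of $L_0$ onto $L_j$. The process stops when $g_j$ fixes $C_{\bz_j}$. Put $C^{(j)}=(u_1\cdots u_j)^{-1}C=g_jC_{\bz_j}\in\cX(L_j)$, and let $\nu_j$ be the coweight of $\bz_j$.

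Suppose that the process never stops. By Lemma~\ref{l_negative}, infinitely many $a_j$ are positive, and they form an infinite chain. Lemma~\ref{l_height} gives $\Lambda(\nu_j^{++})\geq b(C)$ for all $j$. So, by \eqref{e_bounded}, from some index on every positive $a_j$ vanishes at $0$.

From that index on, consider the number of roots $\beta+n$ with $n<0$ that are crossed by $L_j$. It is finite by Lemma~\ref{l_negative}. It cannot increase, because a reflection fixing $0$ preserves constant terms. It drops whenever $a_j$ is one of these roots. Hence there is an index $k$ such that $a_j$ vanishes at $0$ for all $j>k$. Then $u_j\in U^-$ for $j>k$. Since $C^{(k)}=u_{k+1}\cdots u_jC^{(j)}$, Lemma~\ref{l_height} gives $\Lambda(\nu_j)\geq b(C^{(k)})$. By \eqref{e_bounded} the chain is finite, which is a contradiction.

So the process stops at some $m$, and $C=u_1\cdots u_mC_{\bz_m}$. For $j<m$, the polyhedron $\Fix(g_j)$ contains $L_j$ up to its intersection with $M_{a_{j+1}}$, and $\Fix(g_m)$ contains all of $L_m$. Thus the polyhedra $\sigma_j^{-1}\Fix(g_j)$, for $0\leq j\leq m$, cover $L_0$. They are closed, so letting $\eps\to0$ shows that they cover $[0,-\lambda]$. Finally, $g$ maps the $j$-th one into $u_1\cdots u_j\A$.
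\end{proof}

\subsection{Definition of the $R$-polynomials and proof of the main theorem}

\begin{Definition}
For $\by\in W^+$, set
\begin{equation}\label{e_R}
R_{\bx,\by}(q)=\sum_{(a_1,\dots,a_m)}(q-1)^m ,
\end{equation}
where the sum runs over the itineraries ending at $\by$.
\end{Definition}

\begin{proof}[Proof of Theorem~\ref{t_main}]
By Corollary~\ref{c_finite}, the sum \eqref{e_R} is finite, and it is empty unless $\by\leq\bx$. It does not involve $\bk$. In Theorem~\ref{t_param}, all the $u_j$ lie in $I_\infty$. By (M4), $\rho_{C_\infty}$ is therefore defined on $C$ and on $[0,C]$, and $\rho_{C_\infty}(C)=C_{\bz_m}$. This proves 1. It also shows that $A_{\bx,\by}$ is in bijection with the disjoint union of the sets $\Gamma_{a_1}\times\dots\times\Gamma_{a_m}$, taken over the itineraries ending at $\by$. This proves 2. As $R_{\bx,\by}$ is determined by its values at prime powers, it does not depend on $\xi$ and $\xi'$.
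\end{proof}

\begin{Corollary}
We have $IW^+I\subset I_\infty W^+I$, and formula \eqref{e_intro} holds for all $\bx,\by\in W^+$.
\end{Corollary}

\begin{proof}
The inclusion follows from Theorem~\ref{t_param}, since $I$ is the stabilizer of $C_0$. The Bruhat decomposition of $G_{twin}$, stated in \cite[\S1.2]{BHR}, gives $G_{twin}\cap I\bx I=I_0\bx I_0$. So $g\mapsto gC_0$ identifies $(I_0\bx I_0\cap I_\infty\by I_0)/I_0$ with $IC_\bx\cap I_\infty C_\by=A_{\bx,\by}$.
\end{proof}

The inclusion is the Birkhoff decomposition expected in \cite{Mu19} and \cite[4.4.1]{BHR}, for the semigroup $IW^+I$. We do not discuss the other cases of that conjecture.

\begin{Remark}
The positive entries of an itinerary fold $L_0$ into a path $\pi$ from $S$ to $E_\by$. Let $r(\pi)$ be its number of folds, and $d(\pi)$ the number of times it crosses a negative root. Each such crossing may or may not be listed in the itinerary, which contributes a factor $1+(q-1)$. So \eqref{e_R} takes Deodhar's form
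\[
R_{\bx,\by}(q)=\sum_\pi(q-1)^{r(\pi)}q^{d(\pi)} .
\]
For example, let $\G=\mathrm{SL}_2$, and identify $\A$ with $\R$ so that the walls are the integers. Take $E_\bx$ just to the left of $4$, and $\by=1$. One path folds at $2$ and then crosses the wall at $1$. The only other path folds at $1$, $0$ and $1$. We recover the classical value $R_{\bx,1}=q(q-1)+(q-1)^3$.
\end{Remark}

\end{document}
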